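# Capacity Results for Gaussian Diamond Networks with Any Number of Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is connected by bit-pipes to $M$ relays that reach a sink over a Gaussian multiple access channel. New upper bounds are proved by tracking estimation errors along a continuum of degraded outputs. The lower bound shares each signal layer among a subset of the relays. For symmetric networks, the capacity is found for all bit-pipe capacities up to the threshold at which the Gaussian inputs become independent given the output. This extends the two-relay theorem of Saeedi Bidokhti and Kramer to every $M$, and it closes an interval left open by Saeedi Bidokhti, Kramer and Shamai. Between the threshold and full cooperation, the capacity is found exactly at $M-2$ further points, and elsewhere to within 0.085 bit and 6%. For arbitrary powers and bit-pipe capacities, Gaussian Marton coding is shown to be within half a bit of capacity. This gap vanishes as the smallest power grows, uniformly in $M$.

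## I. Introduction

In a diamond network [1], a source reaches a sink only through relays. We study the case where the first hop consists of bit-pipes and the second hop is a Gaussian multiple access channel (MAC). Correlated relay signals add coherently at the sink, but creating the correlation uses up bit-pipe capacity.

For two relays, Traskov and Kramer [2] created the correlation with Marton's coding. Kang, Liu and Chong [3] added an upper bound based on Ozarow's technique [5]. Saeedi Bidokhti and Kramer [4] strengthened that bound. For symmetric networks with power $P$ and bit-pipe capacity $C$, they found the capacity for every $C$ up to an explicit threshold [4, Theorem 5].

Saeedi Bidokhti, Kramer and Shamai [6, Theorem 5] treated symmetric networks with $M$ relays. Short of full cooperation, their bounds meet for $C\le C_C$ and for $C_L\le C\le C_U$, where $C_U$ generalizes the threshold of [4]. Two ranges remained open for $M\ge3$. In the first, $C_C<C<C_L$, the achievable rate climbs from $\frac12\log(1+MP)$ to $\frac12\log(1+M^2P/2)$, which is all but half a bit of the beamforming gain. The second lies between $C_U$ and full cooperation. For asymmetric networks, the capacity is known to within a gap that depends on the number of relays [9], [10].

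We find the capacity of symmetric networks for all $C\le C_U$, and at $M-2$ points of the second range. We do not determine the capacity between these points. There, and for general asymmetric networks, we prove small gaps that do not grow with $M$.

Section II describes the model. Section III gives the lower bound and Section IV the upper bounds. Sections V and VI compare them for symmetric and asymmetric networks.

## II. Preliminaries

### A. Notation

Logarithms are natural unless a value is quoted in bits. We write $[m]=\{1,\dots,m\}$, $X_{\mathcal A}=(X_m)_{m\in\mathcal A}$, $X=X_{[M]}$ and $C(\mathcal A)=\sum_{m\in\mathcal A}C_m$. Bold capitals are random vectors in $\mathbb R^n$. The total correlation is
$$\Gamma(X_{\mathcal A})=\sum_{m\in\mathcal A}I(X_m;X_{\mathcal A\cap[m-1]}).$$
For discrete variables it equals $\sum_{m\in\mathcal A}H(X_m)-H(X_{\mathcal A})$. The all-ones column is $\mathbf 1$, and $\Omega=\mathbf 1\mathbf 1^T$. The symbol $\preceq$ denotes the positive semidefinite order.

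### B. Model

The source holds a uniform message of $nR$ nats and sends $nC_m$ nats to relay $m$. The relay maps them to $\mathbf X_m$ with $\|\mathbf X_m\|^2\le nP_m$. All $C_m$ and $P_m$ are positive. The sink observes
$$\mathbf Y=\mathbf S+\mathbf Z,\qquad \mathbf S=\mathbf X_1+\dots+\mathbf X_M,$$
where $\mathbf Z$ is independent standard Gaussian noise. The capacity $C^\diamond$ is the supremum of the rates at which the error probability can be made to vanish.

Fano's inequality and $I(\mathbf X;\mathbf Y)\le H(\mathbf X_{\mathcal A})+I(\mathbf X;\mathbf Y|\mathbf X_{\mathcal A})$ give
$$nR\le nC(\mathcal A)-\Gamma(\mathbf X_{\mathcal A})+I(\mathbf X;\mathbf Y|\mathbf X_{\mathcal A})+o(n),\qquad \mathcal A\subseteq[M].\tag{1}$$
Our upper bounds use only $H(\mathbf X_m)\le nC_m$ and $\mathbb E\|\mathbf X_m\|^2\le nP_m$. All results therefore also hold under the average constraints of [4], [6].

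The capacity is non-decreasing in $(C_1,\dots,C_M)$, and it is concave by time sharing. Lowering one $C_m$ by $\delta$ costs at most $\delta$. To see this, take a code with small maximal error probability, sort the messages by the last $n\delta$ nats on that bit-pipe, and keep the largest class.

## III. Lower Bound

We build the relay signals from layers, each of which may be known to several relays.

**Theorem 1.** Let $U_1,\dots,U_L$ be jointly Gaussian with a nonsingular covariance matrix. Let $\mathcal L_m\subseteq[L]$, let $X_m$ be a function of $U_{\mathcal L_m}$ with $\mathbb EX_m^2\le P_m$, and let $Y$ be the MAC output. Then $C^\diamond\ge I(X;Y)$ if
$$C_m\ge\sum_{l\in\mathcal L_m}I(U_l;YU_{[l-1]}\,|\,U_{\mathcal L_m\cap[l-1]}),\qquad m\in[M].\tag{2}$$
If the layers are independent given $Y$, the right side of (2) equals $I(U_{\mathcal L_m};Y)$.

*Remark 1.* This is a form of the generalized data sharing of [7], which was extended to three relays in [8]. Layers indexed by subsets also appear in multiple description coding [15]. Our contribution on this side is the choice of layers in Corollary 2.

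*Proof.*

*a) Codebooks.* Fix $\epsilon>0$ and put $r_l=(I(U_l;YU_{[l-1]})-\epsilon)^+$. Draw $(\mathbf U_1,\dots,\mathbf U_L)$ with i.i.d. letters from the joint law, and let $\mathbf X,\mathbf Y$ be the resulting inputs and output. Draw independent indices $W_l$, each uniform on $\lceil e^{nr_l}\rceil$ values. Codebook $\mathcal C_l$ has $\mathbf U_l$ in position $W_l$, and its other words are drawn independently from the law of $\mathbf U_l$. Write $W$ and $\mathcal C$ for the collections of indices and codebooks.

Each $\mathcal C_l$ is an ordinary random codebook, independent of $W_l$. The output $\mathbf Y$ and the other layers are outputs of a memoryless channel whose input is word $W_l$.

*b) Rate.* The random coding theorem and Fano's inequality give $H(W_l|\mathbf Y\mathbf U_{[l-1]}\mathcal C_l)=o(n)$. Hence $H(W|\mathbf Y\mathcal C)=o(n)$. Given $W$, the divergence of the law of $\mathcal C$ from that of independent codebooks is $n\Gamma(U)$, so $I(W;\mathcal C)\le n\Gamma(U)$. Since $\sum_lI(U_l;YU_{[l-1]})=I(X;Y)+\Gamma(U)$, we obtain
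$$I(\mathbf X;\mathbf Y|\mathcal C)=I(W;\mathbf Y|\mathcal C)\ge n\big(I(X;Y)-L\epsilon\big)-o(n).$$

*c) Bit-pipes.* Let $l\in\mathcal L_m$ and $\mathcal B=\mathcal L_m\cap[l-1]$. Split $\mathcal C_l$ into subcodes of rate $(I(U_l;U_{\mathcal B})-\epsilon)^+$. Given its subcode, $W_l$ can be decoded from $\mathbf U_{\mathcal B}$. Thus
$$H(W_l|W_{\mathcal B}\mathcal C)\le nI(U_l;YU_{[l-1]})-nI(U_l;U_{\mathcal B})+o(n).$$
Summing over $l\in\mathcal L_m$ and using (2) gives $H(\mathbf X_m|\mathcal C)\le nC_m+o(n)$.

*d) Outer code.* For fixed $\mathcal C$, the tuple $\mathbf X$ is a finitely supported input to the $n$-fold MAC. A point-to-point code with typical codewords achieves its mutual information. The source tells relay $m$ its own typical sequence at a rate close to the entropy of $\mathbf X_m$. We time-share over $\mathcal C$, where finitely many values suffice by Carathéodory's theorem. A small fraction of idle time absorbs the excess in bit-pipe rates and powers. Finally, let $n\to\infty$ and $\epsilon\to0$. ∎

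Let $\mathcal K$ be the set of positive definite matrices with diagonal $(P_1,\dots,P_M)$. For $X\sim\mathcal N(0,K)$ define
$$f_K(\mathcal A)=C(\mathcal A)-\Gamma(X_{\mathcal A})+I(X;Y|X_{\mathcal A}),\qquad R_G=\sup_{K\in\mathcal K}\min_{\mathcal A\subseteq[M]}f_K(\mathcal A).$$
Given $\nu\in[0,1]^M$, relabel the relays so that $1=\nu_0\ge\nu_1\ge\dots\ge\nu_M\ge\nu_{M+1}=0$, and put $\mu_m=\nu_m-\nu_{m+1}$. The Lovász extension of $f_K$ is
$$\hat f_K(\nu)=\sum_{m=0}^M\mu_mf_K([m])=I(X;Y)+\sum_{m=1}^M\nu_m\big(C_m-I(X_m;YX_{[m-1]})\big).\tag{3}$$
The rate $R_G$ is that of Gaussian Marton coding, and its achievability is known [2], [6], [9]. We derive it for completeness.

**Corollary 1.** $C^\diamond\ge R_G$.

*Proof.* By Section II-B, $C^\diamond$ has a supergradient $\nu\in[0,1]^M$ at $(C_1,\dots,C_M)$. Order the relays by $\nu$. Theorem 1 with $U_m=X_m$ achieves $I(X;Y)$ with the bit-pipe capacities $I(X_m;YX_{[m-1]})$. The supergradient inequality and (3) now give $C^\diamond\ge\hat f_K(\nu)\ge\min_{\mathcal A}f_K(\mathcal A)$. ∎

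**Corollary 2.** Let $s>0$ and let $\mathcal A$ be a random nonempty subset of $[M]$, with $\pi_m=\Pr(m\in\mathcal A)$. Let the weights $w_{m\mathcal A}$ vanish for $m\notin\mathcal A$ and satisfy $\sum_mw_{m\mathcal A}=1$. Then $C^\diamond\ge\frac12\log(1+s)$ if, for all $m$,
$$C_m\ge\tfrac12\log(1+s\pi_m),\qquad P_m\ge\frac{s}{1+s}\Big(s\,(\mathbb Ew_{m\mathcal A})^2+\mathbb Ew_{m\mathcal A}^2\Big).\tag{4}$$

*Proof.* Let $Y\sim\mathcal N(0,1+s)$. For each set $\mathcal B$ of positive probability put
$$t_{\mathcal B}=\frac{s}{1+s}\Pr(\mathcal A=\mathcal B),\qquad U_{\mathcal B}=t_{\mathcal B}Y+\sqrt{t_{\mathcal B}}\,N_{\mathcal B},$$
with independent standard Gaussian $N_{\mathcal B}$. Give $U_{\mathcal B}$ to the relays in $\mathcal B$, and let $X_m=\sum_{\mathcal B}w_{m\mathcal B}U_{\mathcal B}$. Then
$$Z:=Y-\sum_mX_m=\frac{Y}{1+s}-\sum_{\mathcal B}\sqrt{t_{\mathcal B}}\,N_{\mathcal B}$$
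has unit variance and is uncorrelated with every layer. So $Y$ is the MAC output, and $I(X;Y)=\frac12\log(1+s)$.

The layers are independent given $Y$. Those of relay $m$ have mutual information $\frac12\log(1+s\pi_m)$ with $Y$. The second expression in (4) is $\mathbb EX_m^2$. Theorem 1 applies. ∎

## IV. Upper Bounds

The first bound is suited to large bit-pipe capacities and the second to small ones.

**Theorem 2.** The capacity satisfies
$$2\sinh C^\diamond\le\sum_{m=1}^M\sqrt{P_m\left(1-e^{-2C_m}\right)}.\tag{5}$$

**Theorem 3.** Let $0\le\beta\le1$, and let $K\in\mathcal K$ be such that all off-diagonal entries of $K^{-1}$ equal $-\beta$. Put $s=\mathbf 1^TK\mathbf 1$ and $\lambda=\beta(1+s)$. Then, with $X\sim\mathcal N(0,K)$,
$$(1+\lambda)C^\diamond\le C([M])+\lambda I(X;Y)-\Gamma(X).\tag{6}$$

*Remark 2.* Such a $K$ exists for every $\beta$. It is the maximizer of $\log\det K+\beta\mathbf 1^TK\mathbf 1$ over $\mathcal K$.

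*Remark 3.* Theorem 3 uses the auxiliary variable of [3]–[6]. In [4] and [6], the resulting entropies are bounded at one noise level, using the entropy power inequality and the unconditional input covariance. We follow the conditional covariance through all noise levels instead. The tools are the I-MMSE relation [11] and a differential inequality familiar from [12] and from stochastic localization [13].

In the next two lemmas, $\mathbf X_1,\dots,\mathbf X_M$ are arbitrary square-integrable vectors with sum $\mathbf S$, and $Q$ is side information. Let
$$\mathbf J_u=u\mathbf S+\mathbf B_u,\qquad u\ge0,$$
where $\mathbf B$ is an independent standard Brownian motion. The value $\mathbf J_u$ is a sufficient statistic for the path up to time $u$. For a code we may take $\mathbf Y=\mathbf J_1$. Define the $M\times M$ error matrix $E_u$ by
$$(E_u)_{lm}=\tfrac1n\mathbb E\langle\tilde{\mathbf X}_l,\tilde{\mathbf X}_m\rangle,\qquad\tilde{\mathbf X}_m=\mathbf X_m-\mathbb E[\mathbf X_m|Q\mathbf J_u].$$

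**Lemma 1.** With the convention $0/0=0$, we have
$$\tfrac2nI(\mathbf S;\mathbf J_t|Q)=\int_0^t\mathbf 1^TE_u\mathbf 1\,du,\qquad \tfrac2nI(\mathbf X_m;\mathbf J_t|Q)\ge\int_0^t\frac{(E_u\mathbf 1)_m^2}{(E_u)_{mm}}\,du.\tag{7}$$
Moreover, $E_u$ is non-increasing and, almost everywhere,
$$E_u'\preceq-E_u\Omega E_u.\tag{8}$$
For $X\sim\mathcal N(0,K)$ without side information, equality holds throughout and $E_u=K_u:=(K^{-1}+u\Omega)^{-1}$.

*Proof.* The first identity is the I-MMSE relation [11]. Apply it also with side information $(Q,\mathbf X_m)$, and use
$$I(\mathbf X_m;\mathbf J_t|Q)=I(\mathbf S;\mathbf J_t|Q)-I(\mathbf S;\mathbf J_t|Q\mathbf X_m).$$
Adding the best multiple of $\tilde{\mathbf X}_m$ to the estimate of $\mathbf S$ lowers the per-letter error by $(E_u\mathbf 1)_m^2/(E_u)_{mm}$. This proves (7).

Next, add to each estimate at time $u$ the best multiple of $\mathbf J_{u+h}-\mathbf J_u-h\,\mathbb E[\mathbf S|Q\mathbf J_u]$. This gives
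$$E_{u+h}\preceq E_u-\frac{h\,E_u\Omega E_u}{1+h\mathbf 1^TE_u\mathbf 1},$$
and (8) follows. For Gaussian inputs these linear estimates are optimal. ∎

Since $E_u$ is non-increasing, any singular part of its derivative is negative semidefinite. We may therefore integrate (8) as if $E_u$ were smooth.

*Proof of Theorem 2.* Apply Lemma 1 to a code, without side information. Write $b_m(u)=(E_u\mathbf 1)_m$, $v_m(u)=(E_u)_{mm}$ and $\ell_m(u)=\int_0^ub_m^2/v_m$.

By (8), $v_m'\le-b_m^2$, so $v_m\le P_me^{-\ell_m}$. By (7), $\ell_m(1)\le\frac2nH(\mathbf X_m)\le2C_m$. Therefore
$$\int_0^1b_m^2=\int_0^1v_m\ell_m'\le P_m\left(1-e^{-2C_m}\right).$$
Let $b=\sum_mb_m=\mathbf 1^TE_u\mathbf 1$. By Minkowski's inequality, $(\int_0^1b^2)^{1/2}$ is at most the right side of (5).

Now let $r=\frac1nI(\mathbf X;\mathbf Y)$, which we may assume positive. Put $s=e^{2r}-1$ and $g(u)=s/(1+us)$. Then $\int_0^1b=\int_0^1g=2r$. By (8), $1/b-1/g$ is non-decreasing. So there is a $u_0\in[0,1]$ with $b\ge g$ before $u_0$ and $b\le g$ after it. Since $g$ is decreasing,
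$$\int_0^1(b^2-g^2)\ge2\int_0^1g\,(b-g)=2\int_0^1\big(g-g(u_0)\big)(b-g)\ge0.$$
Finally, $\int_0^1g^2=s^2/(1+s)=4\sinh^2r$, and $R\le r+o(1)$ by (1). ∎

For the remaining bounds we compare the code with a Gaussian input. Fix weights $\nu_0,\dots,\nu_M\ge0$ and a matrix $K\succ0$, and define
$$\Psi_t(\mathbf X|Q)=\nu_0I(\mathbf S;\mathbf J_t|Q)-\sum_{m=1}^M\nu_mI(\mathbf X_m;\mathbf J_t|Q),\qquad D_u=\operatorname{diag}\Big(\frac{\nu_m}{(K_u)_{mm}}\Big).$$
The matrix $D_u$ is non-decreasing in $u$. We write $\Psi_t(K)$ for the value at $n=1$ and $X\sim\mathcal N(0,K)$.

**Lemma 2.** Suppose that, for some symmetric matrix $F$,
$$\Lambda_u:=\nu_0K_u^{-1}-D_u-K_u^{-1}FK_u^{-1}\succeq0,\qquad0\le u\le t.$$
Then
$$\tfrac2n\Psi_t(\mathbf X|Q)-2\Psi_t(K)\le\operatorname{tr}\Lambda_0(E_0-K)-\operatorname{tr}\Lambda_t(E_t-K_t).\tag{9}$$

The proof is in Appendix A.

*Proof of Theorem 3.* Take $\nu_0=1+\lambda$, $\nu_1=\dots=\nu_M=1$ and $t=\beta$. We have
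$$\Gamma(\mathbf X)\ge\Gamma(\mathbf X)-\Gamma(\mathbf X|\mathbf J_\beta)=\sum_mI(\mathbf X_m;\mathbf J_\beta)-I(\mathbf S;\mathbf J_\beta).$$
Since $\beta\le1$, the variable $\mathbf J_\beta$ is a degraded version of $\mathbf Y$. Hence
$$\lambda I(\mathbf X;\mathbf Y)-\Gamma(\mathbf X)\le\Psi_\beta(\mathbf X)+\lambda I(\mathbf S;\mathbf Y|\mathbf J_\beta)\le\Psi_\beta(\mathbf X)+\frac{n\lambda}2\log\big(1+(1-\beta)\mathbf 1^TE_\beta\mathbf 1\big).\tag{10}$$
The matrix $K_\beta$ is diagonal, so both steps are equalities for the Gaussian input.

Choose $F=\lambda K_1$. We have $K_u^{-1}=D_\beta-(\beta-u)\Omega$ and $\mathbf 1^TK_u\mathbf 1=s/(1+us)$. The matrix inversion lemma gives
$$\lambda K_u^{-1}(K_u-K_1)K_u^{-1}=\frac{\lambda(1-u)}{1+(1-u)\mathbf 1^TK_u\mathbf 1}\,\Omega=\beta(1-u)(1+us)\,\Omega.\tag{11}$$
Therefore
$$\Lambda_u=D_\beta-D_u+u\big(1-\beta+\beta s(1-u)\big)\Omega\succeq0,\qquad0\le u\le\beta.$$

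Bound the logarithm in (10) by its tangent at $K_\beta$. By (11), the last term of (10) then exceeds its Gaussian value by at most $\frac n2\operatorname{tr}\Lambda_\beta(E_\beta-K_\beta)$. Adding (9) yields
$$\lambda I(\mathbf X;\mathbf Y)-\Gamma(\mathbf X)\le n\big(\lambda I(X;Y)-\Gamma(X)\big)+\tfrac n2\operatorname{tr}\Lambda_0(E_0-K).$$
The trace is non-positive, because $\Lambda_0$ is diagonal and non-negative and $(E_0)_{mm}\le P_m$. To obtain (6), add (1) for $\mathcal A=[M]$ to $\lambda$ times (1) for $\mathcal A=\emptyset$. ∎

## V. Symmetric Networks

Let $P_m=P$ and $C_m=C$ for all $m$. For $k=1,\dots,M$, let $c_k$ be the positive root of
$$c(1+c)=kP(k+Mc),\tag{12}$$
and define
$$C^{(0)}=\frac1{2M}\log(1+MP),\qquad C^{(k)}=\frac12\log(1+c_k).$$
These thresholds increase with $k$, and $C^{(M)}=\frac12\log(1+M^2P)$. The bound of Theorem 2 becomes
$$\bar R=\operatorname{arsinh}\Big(\tfrac M2\sqrt{P(1-e^{-2C})}\Big).$$

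**Theorem 4.** The following hold for every $M\ge2$ and $P>0$.

(a) If $C\le C^{(0)}$, then $C^\diamond=MC$. If $C\ge C^{(M)}$, then $C^\diamond=C^{(M)}$.

(b) If $C^{(0)}\le C\le C^{(1)}$, then
$$C^\diamond=\tfrac12\log\big(1+MP(1+(M-1)\rho)\big),$$
where $\rho\in[0,1)$ is the unique solution of
$$e^{2MC}=\frac{1+MP(1+(M-1)\rho)}{(1-\rho)^{M-1}(1+(M-1)\rho)}.\tag{13}$$

(c) If $C=C^{(k)}$ with $1\le k\le M$, then
$$C^\diamond=\bar R=\tfrac12\log\left(1+Mc_k/k\right).$$

(d) If $C^{(k)}\le C\le C^{(k+1)}$ with $1\le k<M$, then
$$\max\{\bar R+\log\theta,\ \theta\bar R\}\le C^\diamond\le\bar R,\qquad\theta=\Big(1+\frac{e^{-2C}}{4k(k+1)}\Big)^{-1/2}.$$

*Remark 4.* For $M=2$, parts (a) and (b) are [4, Theorem 5]. For general $M$, the thresholds of [6] are $C_C=C^{(0)}$ and $C_U=C^{(1)}$. That paper has part (a), and it has part (b) under the extra condition $\rho\ge\frac{M-2}{2(M-1)}$, which is $C\ge C_L$. If $P<2(M-2)/M^2$, this condition excludes the whole range of (b).

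*Remark 5.* In (c), every layer is sent by exactly $k$ relays. To our knowledge the cases $1<k<M$ are new. In (d) we have $\theta^2\ge8/9$, so the gap is below 0.085 bit and $C^\diamond\ge0.942\,\bar R$. By (12), $1+c_k\ge kMP$, so the gap is also at most $1/(16MP)$ nats.

*Remark 6.* Take $M=3$ and $P=1$, with rates in bits. The capacity was open for $0.333<C<0.451$ and for $0.886<C<1.661$. Part (b) settles the first interval. Part (c) gives $C^\diamond\approx1.628$ at $C^{(2)}\approx1.372$, where Gaussian Marton coding achieves about $1.614$.

*Proof of Theorem 4.* We start with (c) and (d). Let $c=e^{2C}-1$. For $\kappa\in[k,k+1]$ with $\kappa\le M$, let $|\mathcal A|\in\{k,k+1\}$ have mean $\kappa$, and let $\mathcal A$ be uniform given its size. In Corollary 2, take $s=Mc/\kappa$ and $w_{m\mathcal A}=1/|\mathcal A|$ for $m\in\mathcal A$.

Then $\pi_m=\kappa/M$, so the first condition in (4) holds with equality. Also $\mathbb Ew_{m\mathcal A}=1/M$ and $\mathbb Ew_{m\mathcal A}^2=\mathbb E[1/|\mathcal A|]/M$. The power required by (4) is thus
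$$P(\kappa)=\frac{s^2}{M^2(1+s)}\cdot\frac{c+\phi}{c},\qquad\phi=\kappa\,\mathbb E\frac1{|\mathcal A|}=1+\frac{(\kappa-k)(k+1-\kappa)}{k(k+1)}.$$
If $P(\kappa)=P$, the rate $R=\frac12\log(1+s)$ is achievable and satisfies
$$\sinh^2R=\frac{s^2}{4(1+s)}=\frac{c+1}{c+\phi}\sinh^2\bar R.\tag{14}$$

At $\kappa=k$ we have $\phi=1$ and $P(k)=\frac{c(1+c)}{k(k+Mc)}$. This equals $P$ when $c=c_k$, so (14) and Theorem 2 prove (c).

If $c_k\le c\le c_{k+1}$, then $P(k)\ge P\ge P(k+1)$. By continuity, $P(\kappa)=P$ for some $\kappa$. Since $\phi\le1+\frac1{4k(k+1)}$, equation (14) gives $\sinh R\ge\theta\sinh\bar R$. Both $\sinh(\theta\bar R)$ and $\sinh(\bar R+\log\theta)$ are at most $\theta\sinh\bar R$, which proves (d).

For (b), let $K$ have variances $P$ and all correlation coefficients equal to $\rho$. The right side of (13) increases from $1+MP$ to infinity on $[0,1)$, and (13) says that $MC=I(X;Y)+\Gamma(X)$. Use Theorem 1 with $U_m=X_m$ and time-share over the cyclic orders of the relays. Each bit-pipe then carries $C$, and the rate is $I(X;Y)$.

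The off-diagonal entries of $K^{-1}$ equal $-\beta$, where
$$\beta=\frac{\rho}{P(1-\rho)(1+(M-1)\rho)}$$
increases with $\rho$. If $\beta\le1$, Theorem 3 gives $C^\diamond\le I(X;Y)$.

It remains to check that $\beta=1$ at $C=C^{(1)}$. The inputs used in (c) for $k=1$ have variance $P$ and equal positive correlations, and they are independent given $Y$. So $K^{-1}+\Omega$ is diagonal, which means $\beta=1$. They also satisfy $I(X;Y)+\Gamma(X)=\sum_mI(X_m;Y)=MC^{(1)}$. This proves (b).

Part (a) follows from (b) at $\rho=0$ with idle time, from (c) at $k=M$, and from the bounds $C^\diamond\le MC$ and $C^\diamond\le\frac12\log(1+M^2P)$. ∎

## VI. Asymmetric Networks

The bounds also meet for two families of networks with unequal parameters.

**Theorem 5.**

(a) Let $X$ be as in Theorem 3. Suppose that $C(\mathcal A)\ge\Gamma(X_{\mathcal A})+I(X_{\mathcal A};Y)$ for all $\mathcal A$, with equality for $\mathcal A=[M]$. Then $C^\diamond=I(X;Y)$.

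(b) Let $s,w_1,\dots,w_M>0$. Let $\mathcal A$ be a random set with $\sum_{m\in\mathcal A}w_m=1$ almost surely and $\pi_m=\Pr(m\in\mathcal A)>0$. If
$$C_m=\tfrac12\log(1+s\pi_m),\qquad P_m=\frac{s}{1+s}\,w_m^2\pi_m(1+s\pi_m),$$
then $C^\diamond=\frac12\log(1+s)$.

*Proof.* In (a), $f_K(\mathcal A)\ge I(X;Y)$ for all $\mathcal A$, so Corollary 1 meets Theorem 3. In (b), apply Corollary 2 with $w_{m\mathcal A}=w_m$ for $m\in\mathcal A$. Since $\sum_mw_m\pi_m=1$, the right side of (5) equals $s/\sqrt{1+s}=2\sinh\big(\frac12\log(1+s)\big)$. ∎

The next theorem places no condition on the network.

**Theorem 6.** Let $P_{\min}=\min_mP_m$. For all $M$, all powers and all bit-pipe capacities,
$$R_G\le C^\diamond\le R_G+\frac12\log\Big(1+\big(\sqrt{1+P_{\min}}-\sqrt{P_{\min}}\big)^2\Big).$$

*Remark 7.* The gap is always below half a bit, and it is at most $1/(8P_{\min})$ nats. It is below 0.115 bit for $P_{\min}\ge1$ and below 0.017 bit for $P_{\min}\ge10$.

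The proof rests on an extremal inequality for noiseless sums. For weights $\nu_0\ge\dots\ge\nu_M>0$ and $\mu_m=\nu_m-\nu_{m+1}$, define
$$\Phi(\mathbf X|Q)=\sum_{m=0}^{M-1}\mu_mh(\mathbf S|\mathbf X_{[m]}Q)-\sum_{m=1}^M\nu_mI(\mathbf X_m;\mathbf X_{[m-1]}|Q).$$

**Lemma 3.** Fix the weights and $P_1',\dots,P_M'>0$. There is a nonsingular Gaussian vector $X'$ with variances $P_m'$ such that $\Phi(\mathbf X)\le n\Phi(X')$ whenever

- $\mathbb E\|\mathbf X_m\|^2\le nP_m'$ for all $m$,
- $\mathbf X_{[M-1]}$ takes finitely many values, and
- $h(\mathbf X_M|\mathbf X_{[M-1]})$ is finite.

The proof, in Appendix B, removes one relay at a time. Nested auxiliary variables play a similar role in Chen's converse for Gaussian multiple descriptions [14]. There the source is Gaussian by assumption, whereas here the law of $\mathbf S$ is arbitrary.

*Proof of Theorem 6.* The lower bound is Corollary 1. For the upper bound, fix $\nu\in(0,1]^M$ and order the relays as in (3). We assign the noise to the last relay: let $\mathbf X'_M=\mathbf X_M+\mathbf Z$, and $\mathbf X'_m=\mathbf X_m$ for $m<M$. These vectors sum to $\mathbf Y$, and their powers are at most $P_1,\dots,P_{M-1},P_M+1$.

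Average (1) over the sets $[m]$, $0\le m\le M$, with weights $\mu_m$. By data processing, $I(\mathbf X_M;\mathbf X_{[M-1]})\ge I(\mathbf X'_M;\mathbf X_{[M-1]})$. Lemma 3 then gives
$$R\le\sum_m\nu_mC_m+\sum_{m<M}\frac{\mu_m}2\log\operatorname{Var}(S'|X'_{[m]})-\sum_m\nu_mI(X'_m;X'_{[m-1]}),$$
where $S'=\sum_mX'_m$.

Scale $X'_M$ down to variance $P_M$. Call the resulting vector $X$, its sum $S$, and its covariance $K\in\mathcal K$. The mutual informations do not change, and $S'-S$ has standard deviation $\delta=\sqrt{1+P_M}-\sqrt{P_M}$. For $m<M$, the triangle and Cauchy–Schwarz inequalities give
$$\operatorname{Var}(S'|X_{[m]})\le\Big(\sqrt{\operatorname{Var}(S|X_{[m]})}+\delta\Big)^2\le(1+\delta^2)\big(1+\operatorname{Var}(S|X_{[m]})\big).$$
Since $\delta$ decreases in $P_M$, the rate $R$ exceeds $G(\nu):=\sup_{K\in\mathcal K}\hat f_K(\nu)$ by at most the stated gap.

Finally, write
$$f_K(\mathcal A)=C(\mathcal A)+h(YX_{\mathcal A})-\sum_{m\in\mathcal A}h(X_m)-h(Z).$$
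This is concave in $K\in\mathcal K$ and submodular in $\mathcal A$. So $\hat f_K$ is convex in $\nu$, with minimum $\min_{\mathcal A}f_K(\mathcal A)$ over $[0,1]^M$ [16]. By Sion's minimax theorem, the minimum of $G$ over $[0,1]^M$ is $R_G$. As $G$ is finite and convex, its infimum over $(0,1]^M$ is the same. ∎

## VII. Conclusion

For symmetric networks with any number of relays, Gaussian Marton coding is optimal until its inputs become independent given the output. Beyond that point, sending each layer from exactly $k$ relays achieves capacity at the bit-pipe capacity $C^{(k)}$. The exact capacity remains open for $C^{(k)}<C<C^{(k+1)}$ with $k\ge1$, which for $M=2$ is the range left open in [4]. It also remains open for general asymmetric networks. Theorems 4(d) and 6 bound what is left to gain in these cases.

## Appendix A: Proof of Lemma 2

Let $a_m=(K_u\mathbf 1)_m/(K_u)_{mm}$. In (7), use
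$$\frac{(E_u\mathbf 1)_m^2}{(E_u)_{mm}}\ge2a_m(E_u\mathbf 1)_m-a_m^2(E_u)_{mm},$$
which is an equality at $E_u=K_u$. Since $K_u'=-K_u\Omega K_u$, we have $D_u'=\operatorname{diag}(\nu_ma_m^2)$. With $\Delta_u=E_u-K_u$, the left side of (9) is therefore at most $\int_0^t\operatorname{tr}(A_u\Delta_u)\,du$, where
$$A_u=\nu_0\Omega-D_uK_u\Omega-\Omega K_uD_u+D_u'.$$

Put
$$T_u=K_u\Lambda_uK_u=\nu_0K_u-K_uD_uK_u-F,\qquad N_u=K_u^{-1}\Delta_uK_u^{-1}.$$
Differentiation gives $T_u'=-K_uA_uK_u$. By (8),
$$N_u'=K_u^{-1}\big(\Delta_u'+K_u\Omega\Delta_u+\Delta_u\Omega K_u\big)K_u^{-1}\preceq-K_u^{-1}\Delta_u\Omega\Delta_uK_u^{-1}\preceq0.$$
So $N_u$ is non-increasing. Since $T_u\succeq0$, integration by parts gives
$$\int_0^t\operatorname{tr}(A_u\Delta_u)\,du=-\int_0^t\operatorname{tr}(T_u'N_u)\,du\le\operatorname{tr}(T_0N_0)-\operatorname{tr}(T_tN_t).$$
This is (9), because $\operatorname{tr}(T_uN_u)=\operatorname{tr}(\Lambda_u\Delta_u)$. ∎

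## Appendix B: Proof of Lemma 3

For $X\sim\mathcal N(0,K)$ with $K\succ0$, write $\Phi(K)$ for $\Phi(X)$ and let
$$F=\sum_{m=0}^{M-1}\mu_m\operatorname{Cov}(X|S,X_{[m]}).$$
Call $K$ *stationary* if, for some diagonal matrix $V\succ0$,
$$\nu_0K-F=KVK.\tag{15}$$

A stationary $K$ exists with any prescribed positive diagonal. To see this, maximize
$$\sum_{m=0}^{M-1}\mu_m\log\det\operatorname{Cov}(S,X_{[m]})+\nu_M\log\det K$$
with the diagonal fixed. Since $\nu_M>0$, the maximum is attained at some $K\succ0$. The gradient there is $K^{-1}(\nu_0K-F)K^{-1}$. It must be diagonal, and it is at least $\nu_MK^{-1}$.

We prove by induction on $M$ that every stationary $K$ satisfies $V\succeq D_0$ and
$$\tfrac2n\Phi(\mathbf X|Q)-2\Phi(K)\le\operatorname{tr}(V-D_0)(E_0-K).\tag{16}$$
Here $\mathbf X$ is square-integrable, $\mathbf X_{[M-1]}$ takes finitely many values, and $Q$ is any side information with $h(\mathbf X_M|\mathbf X_{[M-1]}Q)$ finite. The lemma follows, since the right side of (16) is non-positive under the power constraints.

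For $M=1$ we have $V-D_0=\mu_0/K$. Then (16) follows from the maximum entropy bound and $\log x\le x-1$. Now let $M\ge2$.

*Step 1: the Gaussian input splits.* Put $s_u=\mathbf 1^TK_u\mathbf 1$ and $t=\mu_0/(\nu_1s_0)$. Since $1/s_t=1/s_0+t$, we have $\mu_0/s_t=\nu_0t$. Because $F\mathbf 1=0$, the matrix $K_u^{-1}FK_u^{-1}$ does not depend on $u$. So (15) shows that the matrix of Lemma 2 is
$$\Lambda_u=V-D_u+\nu_0u\,\Omega.\tag{17}$$

At $u=t$, equation (17) reads $\nu_0K_t-F=K_tVK_t+\nu_0tK_t\Omega K_t$. Let $F_1=F-\mu_0\operatorname{Cov}(X|S)$. Using $\operatorname{Cov}(X|S)=K_t-K_t\Omega K_t/s_t$, we obtain
$$\nu_1K_t-F_1=K_tVK_t.\tag{18}$$
Every term of $F_1$ is conditioned on $X_1$, so the first column of $F_1$ is zero. By (18), the first column of $VK_t$ is $(\nu_1,0,\dots,0)^T$. Hence $X_1$ is independent of $(X_2,\dots,X_M)$ given $J_t$, and $V_{11}=(D_t)_{11}$.

The remaining block of (18) says that $\operatorname{Cov}(X_2,\dots,X_M|J_tX_1)$ is stationary for the weights $(\nu_1,\dots,\nu_M)$, with the corresponding block of $V$. By induction, $V\succeq D_t\succeq D_u$ for $u\le t$. Thus $\Lambda_u\succeq0$ on $[0,t]$, and Lemma 2 applies.

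*Step 2: the functional splits.* Write $I_m=I(\mathbf S;\mathbf J_t|\mathbf X_{[m]}Q)$, so that $I_M=0$. The chain rule gives
$$h(\mathbf S|\mathbf X_{[m]}Q)=I_m+h(\mathbf S|\mathbf X_{[m]}Q\mathbf J_t),$$
$$I(\mathbf X_m;\mathbf X_{[m-1]}|Q)=I(\mathbf X_m;\mathbf J_t|Q)+I(\mathbf X_m;\mathbf X_{[m-1]}|Q\mathbf J_t)-(I_{m-1}-I_m).$$
In the weighted sum, the terms $I_1,\dots,I_{M-1}$ cancel. This leaves $\Phi(\mathbf X|Q)=\Psi_t(\mathbf X|Q)+\Phi(\mathbf X|Q\mathbf J_t)$.

Let $\Phi_1$ be the functional of $M-1$ variables with weights $(\nu_1,\dots,\nu_M)$. Dropping the terms $-\nu_mI(\mathbf X_m;\mathbf X_1|Q\mathbf J_t)$ for $m\ge2$ gives
$$\Phi(\mathbf X|Q)\le\Psi_t(\mathbf X|Q)+\mu_0h(\mathbf S|Q\mathbf J_t)+\Phi_1(\mathbf X_2,\dots,\mathbf X_M|Q\mathbf J_t\mathbf X_1).\tag{19}$$
By Step 1, (19) is an equality for the Gaussian input.

*Step 3: comparison.* Multiply (19) by $2/n$ and subtract the Gaussian values.

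- The first term is bounded by (9).
- The second term is at most $\nu_0t\operatorname{tr}\Omega(E_t-K_t)$, by the maximum entropy bound and $\mu_0/s_t=\nu_0t$.
- The third term is at most $\operatorname{tr}(V-D_t)(E_t-K_t)$, by induction. Here we use that $V-D_t$ is diagonal and non-negative with first entry zero, and that conditioning on $\mathbf X_1$ can only lower the estimation errors.

By (17), the last two bounds sum to $\operatorname{tr}\Lambda_t(E_t-K_t)$, which cancels the last term of (9). Since $\Lambda_0=V-D_0$, this proves (16). ∎
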